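\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Ca}{\mathscr{C}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}_{tor}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tp}{top}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Toroidal Grothendieck rings and cluster algebras via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fedele and Hernandez that the toroidal Grothendieck ring of the category $\Ca_1$ is a toroidal cluster algebra in all $ADE$ types. An element which is Laurent in two particular seeds has dominant leading monomials, and so it is a polynomial in the classes of fundamental modules. No specialization of the parameters is needed. We also give a direct proof that toroidal Grothendieck rings are flat deformations.
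\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Grothendieck ring of finite-dimensional representations of a quantum affine algebra has one-parameter deformations, constructed geometrically in \cite{N, VV} and algebraically in \cite{H}. For suitable monoidal subcategories, beginning with the category $\Ca_1$ of \cite{HL}, the Grothendieck ring is a cluster algebra and its deformation is a quantum cluster algebra (see \cite{Q, B, FHOO}).

Fedele and Hernandez \cite{FH} extended this picture to several parameters in simply-laced types. They proved that their toroidal Grothendieck ring is a flat deformation \cite[Theorem 5.8]{FH}. They then proved that for $\Ca_1$, after a specialization to two parameters, it is a toroidal cluster algebra in which the fundamental classes are cluster variables \cite[Theorem 6.10]{FH}. The hard part of this last theorem is to write every cluster variable as a polynomial in the fundamental classes. In \cite{FH} one specializes the two parameters to $(t^a,t^b)$ for large primes $a,b$, applies the one-parameter result, and interpolates using a uniform bound on the number of terms.

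Our main purpose is to give a direct proof (Theorem \ref{main}). The classes of the fundamental modules $L(Y_{i,\xi_i+2})$ form one cluster, and those of the $L(Y_{i,\xi_i})$ form another. Take an element which is Laurent in both clusters and polynomial in the frozen variables. Its expansion in the first cluster shows that its leading monomials have no negative power of the $Y_{i,\xi_i}$. Its expansion in the second shows the same for the $Y_{i,\xi_i+2}$. So the leading monomials are dominant, and they can be removed by subtracting products of fundamental classes. An induction on the degree ends the proof.

The only theorem used in this argument is the general Laurent phenomenon \cite{GY}, which is also used in \cite{FH}. We need neither the classical nor the one-parameter case. We do not use flatness, exchange graphs, the finite type classification, or the coefficients of the inverse quantum Cartan matrix. The argument applies before specializing the parameters, and it gives a basis of standard monomials.

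Leading terms also give a short proof of flatness (Theorem \ref{flat}). Here the ideas are known: the algorithm is that of Frenkel and Mukhin \cite{FM}, and its deformation and the reduction to rank two are due to Hernandez \cite[Theorem 5.11]{H}, to whose proof \cite{FH} refers. We arrange the argument so that it works for all parameters at once and with finite sums only. No completion and no separate finiteness theorem are required.

Let us indicate the work closest to our proof of Theorem \ref{main}. The idea of intersecting the Laurent rings of two disjoint clusters is due to Geiss, Leclerc and Schr\"oer \cite[Theorem 1.4]{GLS}. They treat commutative algebras and use unique factorization, which we replace by an inspection of leading terms. Elimination of dominant monomials is a standard tool for $q$-characters \cite{FR, FM}, and we borrow the word ``pointed'' from \cite{Q}. Generators and standard bases of acyclic cluster algebras are obtained in \cite{BFZ}, and with one quantum parameter in \cite[Section 7]{BZ} and \cite{HCDX}. For much larger families, see the theory of quantum nilpotent algebras \cite{GY} and the standard bases used in \cite{QY}. Recently Tang and Zhang \cite{TZ}, taking the flatness theorem of \cite{FH} as an input, showed that the two-parameter ring of a bipartite category $\Ca_{\mathcal Q}$ is a bicharacter twist of the one-parameter ring. Twisting transports one-parameter theorems, which then have to be known. Our proofs include the one-parameter case.

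In Section \ref{sec:cluster} we recall toroidal seeds and the Laurent phenomenon. Section \ref{sec:tori} introduces the quantum tori and their leading terms. Flatness is proved in Section \ref{sec:flat}. The cluster structure is established in Section \ref{sec:main}, where the proof of Theorem \ref{main} is independent of Section \ref{sec:flat}. Section \ref{sec:further} comments on the scope of the method.

\section{Toroidal cluster algebras}\label{sec:cluster}

We recall the definitions of \cite{BZ, GY, FH} in the form we need, and we state the Laurent phenomenon.

\subsection{Setup}
Throughout the paper $G$ is a torsion-free abelian group, written multiplicatively, and $R=\ZZ[G]$. The ring $R$ is a domain. In this section we fix $v\in G$ with $v\neq 1$, and a skew field $(\mathcal F,*)$ containing $R$ in its center.

Let $X_1,\dots,X_N$ be non-zero elements of $\mathcal F$ such that $X_k*X_l=\omega(e_k,e_l)^2X_l*X_k$, for an alternating bicharacter $\omega:\ZZ^N\times\ZZ^N\to G$. For $a\in\ZZ^N$ put
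$$X^a=\Big(\prod_{k<l}\omega(e_k,e_l)^{-a_ka_l}\Big)X_1^{a_1}*\cdots*X_N^{a_N}.$$
Then $X^a*X^b=\omega(a,b)X^{a+b}$.

\begin{defi}\label{seed}
Let $\widetilde B$ be an $N\times n$ integer matrix with skew-symmetric principal part and columns $b_1,\dots,b_n$. The collection $\Se=(X_1,\dots,X_N;\widetilde B)$ is a toroidal seed if the $X^a$ are linearly independent over $R$, generate the skew field $\mathcal F$, and
$$\omega(b_k,e_l)=v^{\delta_{kl}}\qquad(1\le k\le n,\ 1\le l\le N).$$
\end{defi}

Suppose that $G$ is free on parameters $t_a^{1/2}$, and write $\omega(e_k,e_l)=\prod_a t_a^{\Lambda_a(k,l)/2}$ and $v=\prod_a t_a^{d_a/2}$. The last condition then reads $\widetilde B^T\Lambda_a=(d_a\mathrm{Id}\mid 0)$. When all $d_a$ are non-zero, we have a toroidal seed in the sense of \cite{FH}.

We describe $\widetilde B$ by a quiver: the entry $\widetilde B_{lk}$ is the number of arrows $l\to k$ minus the number of arrows $k\to l$. The mutation in direction $k\le n$ mutates the quiver in the usual way and replaces $X_k$ by
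\begin{equation}\label{mut}
X_k'=X^{-e_k+[b_k]_+}+X^{-e_k+[-b_k]_+},
\end{equation}
where $[\ ]_+$ is the componentwise positive part. The result is again a toroidal seed \cite[Chapter 2]{GY}. The toroidal cluster algebra $\A(\Se)$ is the $R$-algebra generated by the variables of all seeds obtained from $\Se$ by mutations. As in \cite{FH}, the frozen variables $X_{n+1},\dots,X_N$ are not inverted.

\subsection{The Laurent phenomenon}
Let $\T^+_\Se$ be the $R$-span of the $X^a$ with $a_l\ge0$ for all $l>n$. It is a subalgebra of $\mathcal F$.

\begin{thm}[{\cite[Theorem 2.15]{GY}}]\label{laurent}
For every seed $\Se'$ obtained from $\Se$ by mutations, we have $\A(\Se)\subset\T^+_{\Se'}$.
\end{thm}

In the notation of \cite{GY}, this is the case $\mathbb K=\mathrm{Frac}(R)$, $D=R$ and $\mathbf{inv}=\emptyset$. Note that $v$ is not a root of unity, as required there.

\section{Multi-parameter quantum tori}\label{sec:tori}

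We isolate the one property of the quantum tori of \cite{FH} that we shall use, and we fix our conventions on leading terms.

\subsection{The quantum torus}
Let $I=\{1,\dots,n\}$ be the set of vertices of a Dynkin diagram of type $ADE$. We write $i\sim j$ for adjacent vertices. Fix $\xi:I\to\{0,1\}$ with $\xi_i\ne\xi_j$ whenever $i\sim j$, and set
$$\hat I=\{(i,r)\in I\times\ZZ\mid r\equiv\xi_i \bmod 2\}.$$
Let $\M$ be the group of Laurent monomials in commuting variables $Y_{i,r}$, $(i,r)\in\hat I$. We say that $Y_{i,r}$ has color $i$. A monomial is \emph{$i$-free} if it contains no variable of color $i$. It is \emph{$i$-dominant} if it contains no negative power of such a variable, and \emph{dominant} if it is $i$-dominant for all $i$.

The dominant monomials $m$ label the simple objects $L(m)$ of the category $\Ca_\ZZ$ of representations of the corresponding quantum affine algebra \cite{HL}. The fundamental modules are the $L(Y_{i,r})$. For $(i,r)\in\hat I$ put
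$$A_{i,r+1}=Y_{i,r}Y_{i,r+2}\prod_{j\sim i}Y_{j,r+1}^{-1}.$$

Let $\Omega:\M\times\M\to G$ be an alternating bicharacter. The quantum torus $\Y_\Omega$ is the free $R$-module with basis $\M$ and product
$$m*m'=\Omega(m,m')\,mm'.$$
Products written without $*$ are always the commutative ones. We assume from now on that, for some $v\in G$,
\begin{equation}\label{AY}
\Omega(A_{i,r+1},Y_{j,s})=\begin{cases}v&\text{if }(j,s)=(i,r+2),\\ v^{-1}&\text{if }(j,s)=(i,r),\\ 1&\text{otherwise.}\end{cases}
\end{equation}
In particular $\Omega(A_{i,r+1},m)=1$ for every $i$-free monomial $m$.

\subsection{The toroidal parameters}\label{sec:param}
Let $C(z)$ be the matrix with diagonal entries $z+z^{-1}$, with entries $-1$ for $i\sim j$, and with zeros elsewhere. Let $\widetilde C(z)$ be its inverse. Let $\mathfrak U\subset\frac12\ZZ((z))$ be the additive group of fractions with numerator in $\frac12\ZZ[z^{\pm1}]$ and denominator a product of cyclotomic polynomials. Put $\sigma_k=\frac12(z^{2k}+z^{-2k})$.

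The group of parameters $G_\infty$ of \cite[Definition 5.3]{FH} is the quotient of $\mathfrak U$ by the elements $\sigma_{k+1}-\sigma_k$, $k\ge1$. These generate the group of finite sums $\sum_{k\ge1}c_k\sigma_k$ with $c_k\in\ZZ$ and $\sum c_k=0$, so $G_\infty$ is torsion-free. The class of $P\in\mathfrak U$ is written multiplicatively as $t_P$, and $t_a$ stands for the class of $z^a$. The torus $\Y_\infty$ of \cite{FH} is defined by
$$\Omega_\infty(Y_{i,p},Y_{j,s})=t_P,\qquad P=\tfrac12\widetilde C_{ji}(z)(z-z^{-1})(z^{s-p}-z^{p-s}).$$
The following was observed in \cite[Section 7]{FH}.

\begin{prop}\label{AYprop}
The bicharacter $\Omega_\infty$ satisfies \eqref{AY} with $v=t_{-2}^{1/2}t_0^{-1}t_2^{1/2}$.
\end{prop}

\begin{proof}
Put $d=s-r-1$. As $\widetilde C(z)C(z)=\mathrm{Id}$, we have $\Omega_\infty(A_{i,r+1},Y_{j,s})=t_P$ with
$$P=\tfrac12\delta_{ij}(z-z^{-1})(z^d-z^{-d}).$$
If $i=j$, then $d$ is odd, and $P=\pm(\sigma_{k+1}-\sigma_k)$ for $d=\pm(2k+1)$, $k\ge0$. This gives $v^{\pm1}$ for $k=0$, and $1$ for $k\ge1$.
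\end{proof}

Condition \eqref{AY} is preserved by any homomorphism from $G_\infty$ to another group. The cluster theorem of \cite{FH} concerns the \emph{two-parameter specialization}. It keeps $t_0^{1/2}$, sends $t_{-2k}^{1/2}$ to $t_{-2}^{1/2}$ for $k\ge1$, and sends the other $t_a^{1/2}$ to $1$. In this case $R=\ZZ[t_{-2}^{\pm1/2},t_0^{\pm1/2}]$ and $v=t_{-2}^{1/2}t_0^{-1}$. Keeping only $t_0^{1/2}$ gives the usual one-parameter torus, and $G=\{1\}$ gives the commutative Laurent ring.

\subsection{Leading terms}
Let $\wt$ be the homomorphism from $\M$ to the weight lattice which sends $Y_{i,r}$ to the $i$-th fundamental weight. Then $\wt(A_{i,r+1})$ is the simple root $\alpha_i$. Put $\deg m=\langle\wt(m),2\rho^\vee\rangle\in\ZZ$, where $2\rho^\vee$ is the sum of the positive coroots. We have
$$\deg Y_{i,r}>0,\qquad\deg A_{i,r+1}=2.$$
This makes $\Y_\Omega$ a graded domain. For $u\neq0$, let $\tp(u)$ be the component of $u$ of highest degree, and let $\deg u$ be this degree. Then $\tp(u*u')=\tp(u)*\tp(u')$.

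We say that $u$ is \emph{pointed at} $m\in\M$ if $\tp(u)=m$. If $u_1,\dots,u_k$ are pointed at $m_1,\dots,m_k$, then a unique multiple of $u_1*\cdots*u_k$ by an element of $G$ is pointed at $m_1\cdots m_k$. We call it the \emph{normalized product} and denote it by $[u_1*\cdots*u_k]$.

If elements $E(m)$ are pointed at distinct monomials $m$, then their leading terms cannot cancel. More precisely, for a finite sum with coefficients $c_m\in R$ not all zero,
\begin{equation}\label{nocancel}
\tp\Big(\sum_m c_mE(m)\Big)=\sum_{\deg m=d}c_m\,m,\qquad d=\max\{\deg m\mid c_m\ne0\}.
\end{equation}

\begin{lem}\label{elim}
Let $\mathscr L\subset\Y_\Omega$ be an $R$-submodule and let $D$ be a set of dominant monomials. Suppose that $\tp(u)$ is a combination of elements of $D$ for every non-zero $u\in\mathscr L$. Suppose also that for each $m\in D$ we are given $E(m)\in\mathscr L$ pointed at $m$. Then the $E(m)$ form a basis of $\mathscr L$.
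\end{lem}

\begin{proof}
They are independent by \eqref{nocancel}. If $\tp(u)=\sum c_mm$, then $u-\sum c_mE(m)$ is an element of $\mathscr L$ which is zero or has smaller degree. Non-zero elements of $\mathscr L$ have degree at least $0$, so we conclude by induction.
\end{proof}

\section{Toroidal Grothendieck rings}\label{sec:flat}

We treat one vertex of the diagram, then two vertices, and we deduce the flatness theorem. In this section $v=1$ is allowed.

\subsection{Rank one}
Put $y_{i,r}=Y_{i,r}+Y_{i,r}A_{i,r+1}^{-1}$. Let $\K_i$ be the $R$-subalgebra of $\Y_\Omega$ generated by the $y_{i,r}$ and the $i$-free monomials.

\begin{defi}
The toroidal Grothendieck ring of $\Ca_\ZZ$ is $\K_\Omega=\bigcap_{i\in I}\K_i$.
\end{defi}

For $\Omega=\Omega_\infty$ this is the ring $\K_\infty(\Ca_\ZZ)$ of \cite{FH}. For $G=\{1\}$, the $q$-character map is an isomorphism from the Grothendieck ring $K_0(\Ca_\ZZ)$ onto $\K_\Omega$ (see \cite{FR}, \cite[Section 5]{FM}, and \cite{HL} for the restriction to $\hat I$). We use this classical fact only to name the classical limit.

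Write an $i$-dominant monomial as $m=m'Y_{i,r_1}\cdots Y_{i,r_k}$, where $m'$ is $i$-free and $r_1\le\dots\le r_k$. Set
$$E_i(m)=[m'*y_{i,r_1}*\cdots*y_{i,r_k}].$$
This element of $\K_i$ is pointed at $m$. Its monomials have weights $\mu-l\alpha_i$ with $\mu=\wt(m)$ and $0\le l\le k$. For the invariant form with $(\alpha_i,\alpha_i)=2$ we have $(\mu,\alpha_i)=k$, and so
\begin{equation}\label{norm}
\|\mu-l\alpha_i\|^2=\|\mu\|^2-2l(k-l)\le\|\mu\|^2 .
\end{equation}

\begin{lem}\label{rankone}
For every non-zero $u\in\K_i$, the monomials of $\tp(u)$ are $i$-dominant.
\end{lem}

\begin{proof}
By \eqref{nocancel}, it is enough to show that the $E_i(m)$ span $\K_i$. If $m'$ is $i$-free, then \eqref{AY} gives
\begin{equation}\label{free}
m'*y_{i,r}=\Omega(m',Y_{i,r})\,m'y_{i,r}=\Omega(m',Y_{i,r})^2\,y_{i,r}*m'.
\end{equation}
Now let $r<s$, and put $a=A_{i,r+1}^{-1}$, $b=A_{i,s+1}^{-1}$, $\varepsilon=\delta_{s,r+2}$ and $g=\Omega(Y_{i,r},Y_{i,s})$. By \eqref{AY},
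$$\Omega(Y_{i,r},b)=1,\qquad\Omega(a,Y_{i,s})=v^{-\varepsilon},\qquad\Omega(a,b)=v^{\varepsilon}.$$
So $\Omega$ takes the value $g$ on each pair formed by a monomial of $y_{i,r}$ and a monomial of $y_{i,s}$, except on $(Y_{i,r}a,Y_{i,s})$, where its value is $gv^{-\varepsilon}$. Hence
$$y_{i,r}*y_{i,s}-g^2\,y_{i,s}*y_{i,r}=\varepsilon\,g\,(v^{-1}-v)\prod_{j\sim i}Y_{j,r+1}.$$
The right-hand side is a multiple of an $i$-free monomial. With this relation and \eqref{free}, any product of generators can be reordered, by induction on the number of factors $y_{i,r}$ and then on the number of inversions.
\end{proof}

\subsection{Rank two}

\begin{lem}\label{ranktwo}
Let $i\ne j$, $u\in\K_i$ and $u'\in\K_j$. If $u\ne u'$, then each monomial of $\tp(u-u')$ is $i$-dominant or $j$-dominant.
\end{lem}

\begin{proof}
We first show that every monomial $m$ which is both $i$-dominant and $j$-dominant is the leading term of an element of $\K_i\cap\K_j$. This algebra contains the $Y_{k,s}^{\pm1}$ for $k\ne i,j$. By normalized products and symmetry, we may thus assume that $m=Y_{i,r}$. If $i\not\sim j$, the two monomials of $y_{i,r}$ are $j$-free, and we take $y_{i,r}$. If $i\sim j$, we take
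$$Y_{i,r}+Y_{i,r}A_{i,r+1}^{-1}+Y_{i,r}A_{i,r+1}^{-1}A_{j,r+2}^{-1}.$$
The first two terms add up to $y_{i,r}$ and the third is $i$-free, so this element is in $\K_i$. The first term is $j$-free and the last two add up to $m'y_{j,r+1}$ with $m'$ a $j$-free monomial. So the element is in $\K_j$ by \eqref{free}.

Let $d=\deg(u-u')$. If $u$ and $u'$ have no component in degree greater than $d$, we are done by Lemma \ref{rankone}. Otherwise $\tp(u)=\tp(u')$, and by Lemma \ref{rankone} its monomials are both $i$-dominant and $j$-dominant. Subtract from $u$ and from $u'$ one element of $\K_i\cap\K_j$ having this top component. This lowers their degree and leaves $u-u'$ unchanged. After finitely many steps we are in the first case.
\end{proof}

\subsection{Flatness}
Let $\mathfrak a\subset R$ be the ideal generated by the $g-1$, $g\in G$. For $\Omega=\Omega_\infty$, the next statement gives \cite[Theorem 5.8 and Proposition 5.11]{FH}.

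\begin{thm}\label{flat}
For each dominant monomial $m$, there is a unique $F(m)\in\K_\Omega$ whose only dominant monomial is $m$, with coefficient $1$. The $F(m)$ form an $R$-basis of $\K_\Omega$, and so do the normalized ordered products of the $F(Y_{i,r})$. Moreover $\K_\Omega/\mathfrak a\K_\Omega\simeq K_0(\Ca_\ZZ)$, so that $\K_\Omega$ is a flat deformation of $K_0(\Ca_\ZZ)$.
\end{thm}

\begin{proof}
By Lemma \ref{rankone}, the top component of a non-zero element of $\K_\Omega$ consists of dominant monomials. This gives uniqueness.

For existence, call a monomial \emph{small} if its weight has norm at most $\|\wt(m)\|$. By descending induction on $d\le\deg m$, we construct elements $u_i\in\K_i$, $i\in I$, such that:
\begin{itemize}
\item[(a)] each $u_i$ is pointed at $m$ and contains only small monomials;
\item[(b)] the $u_i$ agree in all degrees $\ge d$, and in these degrees they contain no dominant monomial other than $m$.
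\end{itemize}
For $d=\deg m$ take $u_i=E_i(m)$. Condition (a) holds by \eqref{norm}.

Suppose that the $u_i$ are constructed for $d+1$. Let $m'$ be a monomial of degree $d$ occurring in one of them, and let $c_i$ be its coefficient in $u_i$. If $m'$ is neither $i$-dominant nor $j$-dominant, then $c_i=c_j$, by Lemma \ref{ranktwo} applied to $u_i-u_j$. Let $c$ be this common coefficient, and put $c=0$ if $m'$ is dominant. For each $i$ such that $m'$ is $i$-dominant, replace
$$u_i\quad\text{by}\quad u_i+(c-c_i)E_i(m').$$
Now $m'$ has coefficient $c$ in all the $u_i$, and no other coefficient in degree $\ge d$ has changed. Condition (a) is preserved by \eqref{norm}. Doing this for each of the finitely many monomials $m'$, we obtain (b) for $d$.

The degrees of small monomials are bounded below. So for $d$ small enough the $u_i$ are all equal. Their common value is $F(m)$, and it is pointed at $m$. Both assertions on bases now follow from Lemma \ref{elim}.

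Finally, the ring morphism from $\Y_\Omega$ to the commutative Laurent ring which sends $G$ to $1$ maps each $\K_i$ to its classical version. By uniqueness for $G=\{1\}$, it maps $F(m)$ to the classical $F(m)$. Hence it induces a ring morphism $\K_\Omega/\mathfrak a\K_\Omega\to K_0(\Ca_\ZZ)$ which sends a basis to a basis.
\end{proof}

\section{Toroidal cluster algebra structure}\label{sec:main}

We construct two seeds which together contain all fundamental classes of $\Ca_1$, and we prove the main theorem by comparing them. We assume that $v\ne1$. This holds for $\Omega_\infty$ and for its two-parameter and one-parameter specializations.

\subsection{The category $\Ca_1$}
Let $\M_1\subset\M$ be the subgroup generated by the $Y_{i,\xi_i}$ and the $Y_{i,\xi_i+2}$. Its dominant monomials label the simple objects of $\Ca_1$. Let $\mathcal F$ be the skew field of fractions of the quantum torus spanned by $\M_1$. Put
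$$x_i=Y_{i,\xi_i+2},\qquad f_i=Y_{i,\xi_i}Y_{i,\xi_i+2},\qquad A_i=A_{i,\xi_i+1},$$
and
$$p_i=\begin{cases}Y_{i,1}(1+A_i^{-1})&\text{if }\xi_i=1,\\[2pt]
Y_{i,0}\Big(1+A_i^{-1}\prod_{j\sim i}(1+A_j^{-1})\Big)&\text{if }\xi_i=0.\end{cases}$$
Note that $p_i$ is pointed at $Y_{i,\xi_i}$. In \cite[Section 6.4.1]{FH}, the truncated classes of $L(Y_{i,\xi_i+2})$, $L(Y_{i,\xi_i}Y_{i,\xi_i+2})$ and $L(Y_{i,\xi_i})$ are defined to be $x_i$, $f_i$ and $p_i$ respectively. The ring appearing in their cluster theorem is the following one (see also Proposition \ref{trunc}).

\begin{defi}
The toroidal Grothendieck ring $\K_\Omega(\Ca_1)$ is the $R$-subalgebra of $\Y_\Omega$ generated by the $x_i$ and the $p_i$, $i\in I$.
\end{defi}

\subsection{Two seeds}
The quiver $\mathcal Q_1$ of \cite{FH} has mutable vertices $x_i$ and frozen vertices $f_i$. Disregarding arrows between frozen vertices, its arrows are
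$$f_i\to x_i\quad(i\in I),\qquad\qquad x_i\to x_j\to f_i\quad(i\sim j,\ \xi_i=1,\ \xi_j=0).$$
Let $\widetilde B$ be its matrix, and let $\Se=(x_1,\dots,x_n,f_1,\dots,f_n;\widetilde B)$.

\begin{prop}\label{twoseeds}
The collection $\Se$ is a toroidal seed. Mutating once at each vertex $i$ with $\xi_i=1$, and then once at each vertex $j$ with $\xi_j=0$, gives a seed $\Se'$ with variables $p_1,\dots,p_n,f_1,\dots,f_n$.
\end{prop}

\begin{proof}
The $x_i$ and $f_i$ form a basis of the group $\M_1$. In this basis
$$A_i=f_i\prod_{j\sim i}x_j^{-1}\quad(\xi_i=1),\qquad A_j=f_j\prod_{i\sim j}x_if_i^{-1}\quad(\xi_j=0).$$
So the $k$-th column of $\widetilde B$ is the exponent vector of $A_k$. By \eqref{AY} we have $\Omega(A_k,x_l)=v^{\delta_{kl}}$ and $\Omega(A_k,f_l)=1$. Thus $\Se$ is a toroidal seed.

Suppose that the variables $X_k$ of a seed are elements of $\Y_\Omega$ pointed at monomials $m_k$. Comparing top components gives $\omega(e_k,e_l)=\Omega(m_k,m_l)$. It follows that $X^a$ is the normalized product of the $X_k^{a_k}$, provided that negative exponents occur only for variables which are monomials. We use this to evaluate \eqref{mut}.

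The vertices $i$ with $\xi_i=1$ are pairwise non-adjacent. The mutation at such a vertex gives
$$x_i^{-1}f_i+x_i^{-1}\prod_{j\sim i}x_j=Y_{i,1}(1+A_i^{-1})=p_i.$$
For each $j\sim i$, it reverses the arrow $x_i\to x_j$, and the path $f_i\to x_i\to x_j$ cancels the arrow $x_j\to f_i$. After these mutations, the arrows at a vertex $j$ with $\xi_j=0$ are $f_j\to x_j$ and $x_j\to p_i$ for $i\sim j$. These vertices $j$ are still pairwise non-adjacent. The mutation at $j$ therefore gives
$$Y_{j,0}+[\,Y_{j,2}^{-1}*p_{i_1}*\cdots*p_{i_k}\,],$$
where $i_1,\dots,i_k$ are the neighbors of $j$. The two monomials of a factor $p_i$ differ by $A_i$, and all monomials of the other factors are $i$-free. So by \eqref{AY}, all terms in the expansion of this $*$-product carry the same element of $G$. The normalized product is then the commutative product, and the new variable is $Y_{j,0}+Y_{j,2}^{-1}\prod_{i\sim j}p_i=p_j$.
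\end{proof}

\subsection{The toroidal isomorphism}

\begin{thm}\label{main}
We have
$$\A(\Se)=\K_\Omega(\Ca_1)=\T^+_{\Se}\cap\T^+_{\Se'}.$$
The fundamental classes $x_i$ and $p_i$ are toroidal cluster variables. The normalized products
\begin{equation}\label{std}
[\,x_1^{a_1}*\cdots*x_n^{a_n}*p_1^{b_1}*\cdots*p_n^{b_n}\,],\qquad a,b\in\ZZ_{\ge0}^n,
\end{equation}
form an $R$-basis of this algebra.
\end{thm}

\begin{proof}
Put $\mathscr L=\T^+_\Se\cap\T^+_{\Se'}$. By Proposition \ref{twoseeds}, the $x_i$ and $p_i$ are cluster variables. Together with Theorem \ref{laurent}, this gives
$$\K_\Omega(\Ca_1)\subset\A(\Se)\subset\mathscr L.$$
It remains to show that the elements \eqref{std}, which lie in $\K_\Omega(\Ca_1)$, form a basis of $\mathscr L$. They are pointed at the dominant monomials of $\M_1$, each of which occurs once. By Lemma \ref{elim}, it suffices to prove that the monomials of $\tp(u)$ are dominant for every non-zero $u\in\mathscr L$.

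Since $u\in\T^+_\Se$, it is a combination of monomials $\prod_i x_i^{a_i}f_i^{b_i}\in\M_1$ with all $b_i\ge0$. So no monomial of $u$ contains a negative power of a variable $Y_{i,\xi_i}$.

Since $u\in\T^+_{\Se'}$, we can clear denominators in the seed $\Se'$. For $e$ large and $P=[p_1^e*\cdots*p_n^e]$, the product $u*P$ is a combination of the elements
$$[\,p_1^{a_1}*\cdots*p_n^{a_n}*f_1^{b_1}*\cdots*f_n^{b_n}\,],\qquad a,b\in\ZZ_{\ge0}^n.$$
These are pointed at the pairwise distinct monomials $\prod_iY_{i,\xi_i}^{a_i+b_i}Y_{i,\xi_i+2}^{b_i}$. By \eqref{nocancel}, no monomial of
$$\tp(u*P)=\tp(u)*\prod_iY_{i,\xi_i}^{\,e}$$
contains a negative power of a variable $Y_{i,\xi_i+2}$. The same then holds for $\tp(u)$. Hence the monomials of $\tp(u)$ are dominant.
\end{proof}

\begin{rem}
In \cite{FH}, the algebra $\A(\mathcal Q_1)$ is defined from the quiver $\mathcal Q_1$ and from variables $z_{(i,\xi_i+1)}$, $z_{(i,\xi_i-1)}$, which are given the commutation rules of $x_i$, $f_i$ in the two-parameter specialization. So the assignment $z_{(i,\xi_i+1)}\mapsto x_i$, $z_{(i,\xi_i-1)}\mapsto f_i$ identifies it with $\A(\Se)$, and Theorem \ref{main} contains \cite[Theorem 6.10]{FH}. Their compatibility relations $\widetilde B^T\Lambda_{-2}=(\mathrm{Id}\mid0)$ and $\widetilde B^T\Lambda_0=(-2\,\mathrm{Id}\mid0)$ are read off from $v^2=t_{-2}t_0^{-2}$.

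The theorem also applies to $\Omega_\infty$ itself. In that case $\widetilde B^T\Lambda_a=0$ for the parameters $t_a$ which do not occur in $v$. This is allowed by Definition \ref{seed} and by \cite{GY}.
\end{rem}

\begin{ex}
In type $A_2$ with $\xi_1=1$ and $\xi_2=0$, we have
$$p_1=Y_{1,1}+Y_{1,3}^{-1}Y_{2,2},\qquad p_2=Y_{2,0}+Y_{2,2}^{-1}Y_{1,1}+Y_{1,3}^{-1}.$$
Besides $x_1,x_2,p_1,p_2$, there is one more mutable cluster variable. It is obtained by mutating $\Se$ at the vertex $2$:
$$x_2'=Y_{1,3}Y_{2,0}+Y_{1,1}Y_{1,3}Y_{2,2}^{-1}.$$
It is pointed at $Y_{1,3}Y_{2,0}$, and one step of elimination gives $x_2'=[x_1*p_2]-v$.
\end{ex}

\subsection{Truncation}
For completeness, we check that $\K_\Omega(\Ca_1)$ agrees with the subring of $\K_\Omega$ attached to $\Ca_1$, as stated in \cite[Section 5.6]{FH}. Let $\tau$ be the $R$-linear map which deletes the monomials outside $\M_1$.

\begin{prop}\label{trunc}
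We have $\tau F(Y_{i,\xi_i+2})=x_i$ and $\tau F(Y_{i,\xi_i})=p_i$. The map $\tau$ is an isomorphism from the subalgebra of $\K_\Omega$ generated by the $F(Y_{i,\xi_i})$ and the $F(Y_{i,\xi_i+2})$ onto $\K_\Omega(\Ca_1)$.
\end{prop}

\begin{proof}
For $m$ dominant, let $D(m)$ be the smallest set of monomials which contains $m$, and which contains the monomials of $E_j(m')$ whenever it contains a $j$-dominant monomial $m'$. By the proof of Theorem \ref{flat}, for each $j$ the element $F(m)$ is a combination of the $E_j(m')$ with $m'\in D(m)$.

Let $\mathcal N$ be the monoid generated by the $Y_{j,r}$ with $0\le r\le3$ and the $A_{j,s}^{-1}$ with $s\ge1$. It only involves variables $Y_{j,r}$ with $r\ge0$, so it contains $D(m)$ for every dominant $m\in\M_1$. Consider a product of generators of $\mathcal N$. If all its factors $A_{j,s}^{-1}$ have $s\le2$, it lies in $\M_1$. Otherwise, choosing such a factor with $s$ maximal, we see that the product contains a negative power of $Y_{j,s+1}$ with $s+1\ge4$. Thus $\mathcal N\setminus\M_1$ is an ideal of $\mathcal N$ and contains no dominant monomial. It follows that $\tau$ is multiplicative on the span of $\mathcal N$, and injective on the intersection of this span with $\K_\Omega$.

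To find $D(m)\cap\M_1$, we need only follow the steps $m'\mapsto m'A_j^{-1}$, each of which requires a factor $Y_{j,\xi_j}$ in $m'$. No such step is possible from $Y_{i,\xi_i+2}$, so $\tau F(Y_{i,\xi_i+2})=x_i$. From $Y_{i,\xi_i}$ these steps produce exactly the monomials of $p_i$.

Let $m'$ be a monomial of $p_i$. If it contains $Y_{j,\xi_j}$, then this is its only variable of color $j$ and the exponent is $1$. In that case $E_j(m')=m'+m'A_j^{-1}$ by \eqref{free}, and $m'A_j^{-1}$ is not $j$-dominant. For the other $j$-dominant monomials $m'$ of $p_i$, we have $\tau E_j(m')=m'$. Expanding $F(Y_{i,\xi_i})$ in the $E_j(m')$ and applying $\tau$, we find that the two monomials of each step have the same coefficient. So all coefficients equal $1$, and $\tau F(Y_{i,\xi_i})=p_i$.
\end{proof}

\section{Further comments}\label{sec:further}

The proof of Theorem \ref{main} uses the Dynkin condition only to choose a degree. It remains valid for any finite bipartite graph with $n$ vertices, and any alternating bicharacter on $\M_1$ which satisfies \eqref{AY} for the $A_i$. One takes $\deg Y_{i,0}=n$, $\deg Y_{i,1}=1$ and $\deg x_i=0$. Then $\deg A_i>0$ and dominant monomials have non-negative degree, which is all that is needed. In contrast, the proof of Theorem \ref{flat} needs the invariant form to be positive definite in order to terminate.

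For the categories $\Ca_\ell$ with $\ell\ge2$, each color has more than two variables, and the two-seed argument controls only the first and the last of them. Further seeds would be needed to treat these categories in the same way. We do not address this question, nor the non simply-laced types.

\end{document}
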